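\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}
\title{Deformations of amoeba complements\\ and Rullg{\aa}rd's connectedness problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each component of the complement of an amoeba is labelled by a lattice point, its order. Rullg{\aa}rd asked whether the polynomials with given support whose amoebas have a complement component of given order form a connected set. We show that the answer is negative in every dimension. It remains negative when all lattice points of the Newton polytope are allowed as exponents: in dimension $14$ the set can then have arbitrarily many components, and two polynomials with the same amoeba can lie in different ones. Connectedness also fails for suitable spaces of all polynomials of a given multidegree. The proofs rest on a new integer invariant of a complement component.
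\end{abstract}

\section{Introduction}

The amoeba of a Laurent polynomial $Q$ records the moduli of its zeros in logarithmic coordinates. Since their introduction in \cite{GKZ}, amoebas have been applied to the topology of real curves \cite{M1}, to dimer models \cite{KOS}, and, by Passare, Pochekutov and Tsikh \cite{PPT}, to the asymptotics of Laurent coefficients and to thermodynamic ensembles. The connected components of the complement of the amoeba are central in these applications. They correspond to the Laurent expansions of $1/Q$ and, when $Q$ is a partition function, to its zero-free Reinhardt domains. Each component $E_\nu$ is identified by its order $\nu$, a lattice point of the Newton polytope \cite{FPT}.

The components on which the asymptotic analysis of ensembles in \cite{PPT} is built have vertices as their orders, and so exist for all values of the coefficients. Other components appear and disappear as $Q$ varies. One is thus led to the set $U_\nu^A$ of polynomials with exponents in $A$ for which $E_\nu$ exists. The problem of describing these sets goes back to \cite[p.~198]{GKZ}. Rullg{\aa}rd studied them systematically \cite{R1,R2} and asked in \cite{R2}: \emph{is $U_\nu^A$ always connected?} In other words, is the order the only deformation invariant of a complement component?

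The known results point to a positive answer. If $A\subset\Z$ is an interval, one can move the roots radially. Theobald and de Wolff proved connectedness when $A$ consists of the vertices of a simplex and its barycenter $\nu$ \cite{TW1}, and for trinomials in one variable \cite{TW2}. There is also no obstruction among continuous functions, since maps from a torus to $\C\setminus\{0\}$ with the same winding numbers are homotopic.

The purpose of this paper is to answer Rullg{\aa}rd's question in the negative. If the exponents miss a residue class modulo a sublattice, then the values of $Q$ along each orbit of a finite group satisfy a linear relation. This restricts their arguments and gives rise to a mapping degree (Sect.~\ref{sec:degree}). A first consequence is a counterexample in every dimension, with only four monomials in dimension one (Theorem~\ref{thm:sparse}).

The support in that example has gaps. The question is more substantial for the space of \emph{all} polynomials with a given Newton polytope (the setting of \cite{M2}), where in one variable the answer is positive. Our main result, Theorem~\ref{thm:main}, says that for such spaces in any dimension $n\ge14$ the number of components of $U_\nu^A$ is unbounded. Moreover, a polynomial and its complex conjugate, which have the same amoeba, may lie in different components. Finally, Theorem~\ref{thm:dense} treats the classical linear systems: $U_\nu^A$ can be disconnected for polynomials of given multidegree, and can have arbitrarily large homology for polynomials of given degree.

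\section{Amoebas with a complement component of given order}

For a finite set $A\subset\Z^n$, let $\C^A$ be the space of Laurent polynomials $Q=\sum_{a\in A}c_az^a$. The \emph{amoeba} $\mathcal A_Q$ is the image of the zero set of $Q$ in $(\C\setminus\{0\})^n$ under $\Log z=(\log|z_1|,\dots,\log|z_n|)$. The \emph{order} of a point $x\notin\mathcal A_Q$ is the vector of winding numbers of $Q$ along the coordinate circles of the torus $\Log^{-1}(x)$.

\begin{theorem*}[\cite{GKZ,FPT}]
The components of $\R^n\setminus\mathcal A_Q$ are open and convex. Two points lie in the same component if and only if they have the same order.
\end{theorem*}

\begin{definition}[\cite{R1,R2}]
Let $E_\nu(Q)$ be the set of points of order $\nu$. We put
$$U_\nu^A=\{Q\in\C^A: E_\nu(Q)\ne\emptyset\}.$$
\end{definition}

\begin{remark*}
The set $U_\nu^A$ is open, so removing complex hypersurfaces from it does not change the number of its components. For the question of connectedness it is therefore immaterial whether the vertex coefficients, or all the coefficients, are required to be nonzero, as in \cite{TW1,TW2}.
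\end{remark*}

Division by $z^\nu$ identifies $U_\nu^A$ with $U_0^{A-\nu}$, so we may work with order zero. We identify $Q$ with the function $f(\theta)=\sum c_ae^{i\langle a,\theta\rangle}$ on the torus $\T^n=\R^n/2\pi\Z^n$, and put
$$X(A)=\{f\in\C^A: f\text{ has a continuous logarithm on }\T^n\}.$$
This is the set of those $Q$ for which $0\in E_0(Q)$. It is a union of components of the open semialgebraic set of all $f$ without zeros. In particular, its total Betti number is finite.

\begin{proposition}\label{prop:X}
The inclusion $X(A)\subset U_0^A$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
The set $\Omega=\{(Q,x):x\in E_0(Q)\}$ is open in $\C^A\times\R^n$ and projects onto $U_0^A$ with convex fibers. Gluing locally constant sections by a partition of unity gives a global section, and $\Omega$ retracts onto its graph along segments. So the projection is a homotopy equivalence. The map $(Q,x)\mapsto(Q(e^{x_1}z_1,\dots,e^{x_n}z_n),x)$ is a homeomorphism of $\Omega$ onto $X(A)\times\R^n$. Hence the inclusion $X(A)\times\{0\}\subset\Omega$ is a homotopy equivalence as well.
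\end{proof}

\begin{proposition}\label{prop:product}
Restriction to the two coordinate subtori induces a surjection
$$\pi_0X(A\times B)\to\pi_0X(A)\times\pi_0X(B).$$
\end{proposition}

\begin{proof}
If $f\in X(A)$ and $g\in X(B)$, then $f(\theta)g(\theta')$ lies in $X(A\times B)$. Its restrictions $g(0)f$ and $f(0)g$ lie in the components of $f$ and $g$, because $\C\setminus\{0\}$ is connected.
\end{proof}

It will be convenient to allow any lattice $\Lambda\subset\R^n$ of rank $n$ in place of $\Z^n$. The torus is then $\T=\R^n/\Lambda^\perp$, where
$$\Lambda^\perp=\{\theta:\langle a,\theta\rangle\in2\pi\Z\text{ for all }a\in\Lambda\}.$$
A choice of basis in $\Lambda$ restores the previous notation.

\section{The degree of the argument}\label{sec:degree}

Let $\Gamma$ be a subgroup of order $n+2$ in the $n$-dimensional torus $\T$. Each exponent $a$ defines a character $\gamma\mapsto e^{i\langle a,\gamma\rangle}$ of $\Gamma$. Suppose that some character $\chi$ of $\Gamma$ does not arise from any $a\in A$. By orthogonality of characters,
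\begin{equation}\label{eq:relation}
\sum_{\gamma\in\Gamma}\overline{\chi(\gamma)}\,f(\theta+\gamma)=0\qquad\text{for all }f\in\C^A,\ \theta\in\T.
\end{equation}

Let $W$ be the quotient of $\R^\Gamma$ by the constant vectors. It is a Euclidean space of dimension $n+1$, on which $\osc w=\max w_\gamma-\min w_\gamma$ is well defined. For $f\in X(A)$, choose a continuous branch $\varphi$ of $\arg f$ and put
$$\Phi_f\colon\T\to W,\qquad\Phi_f(\theta)=\big(\varphi(\theta+\gamma)\big)_{\gamma\in\Gamma}.$$
This map does not depend on the branch, and it depends continuously on $f$.

Fix $p\in\R^\Gamma$ such that $e^{ip_\gamma}/\chi(\gamma)$ does not depend on $\gamma$. Then (\ref{eq:relation}) reads
$$\sum_{\gamma\in\Gamma}|f(\theta+\gamma)|\,e^{i(\varphi(\theta+\gamma)-p_\gamma)}=0.$$
The terms of this sum cannot all lie in an open half-plane bounded by a line through $0$. Consequently
\begin{equation}\label{eq:osc}
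\osc\big(\Phi_f(\theta)-p\big)\ge\pi\qquad\text{for all }\theta\in\T.
\end{equation}
In particular, $\Phi_f-p$ does not vanish. We fix orientations of $\T$ and $W$.

\begin{definition}
The \emph{degree of the argument} $D(f)$ of $f\in X(A)$ is the degree of the map
$$\frac{\Phi_f-p}{|\Phi_f-p|}\colon\T\to S^n.$$
\end{definition}

Homotopy invariance of the degree and Proposition~\ref{prop:X} give the following statement.

\begin{proposition}\label{prop:D}
If $f,g\in X(A)$ and $D(f)\ne D(g)$, then $f$ and $g$ lie in different components of $U_0^A$. If $0\in A$, then $D(1)=0$.
\end{proposition}

\begin{remark*}
The half-plane condition behind (\ref{eq:osc}) is familiar from the theory of coamoebas; see \cite{FJ}. The sphere $S^n$ reflects Hattori's theorem \cite{H} that the complement of $n+2$ generic hyperplanes through the origin of $\C^{n+1}$ has nontrivial $\pi_n$. By (\ref{eq:relation}), the vector $(f(\theta+\gamma))_\gamma$ moves in such a complement.
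\end{remark*}

\begin{theorem}\label{thm:sparse}
For $A=\{0,1,3,6\}$ the polynomials $1+iz+z^6$ and $z^3$ lie in different components of $U_3^A$. For every $n\ge1$ there are a finite set $A\subset\Z^n$ and a point $\nu\in A$, interior to its convex hull, such that $U_\nu^A$ is disconnected.
\end{theorem}

\begin{proof}
After division by $z^3$, the first polynomial becomes
$$f(\theta)=2\cos3\theta+\sin2\theta+i\cos2\theta.$$
On $[-\pi,\pi]$ its imaginary part vanishes only at $\pm\pi/4$, where $f<0$, and at $\pm3\pi/4$, where $f>0$, and it changes sign at each of these points. So $f$ has no zeros, and a continuous branch of its argument satisfies
$$\varphi(\theta)\in\begin{cases}[0,\pi],&|\theta|\le\pi/4,\\ [\pi,2\pi],&\pi/4\le|\theta|\le3\pi/4,\\ [2\pi,3\pi],&3\pi/4\le|\theta|\le\pi.\end{cases}$$
Hence $\varphi(\pi)=\varphi(-\pi)$, and $f\in X(A-3)$.

The set $A-3$ misses the class of $-1$ modulo $3$. We may therefore take $\Gamma=\{0,\pm2\pi/3\}$, $\chi(\gamma)=e^{-i\gamma}$ and $p_\gamma=-\gamma$, so that $\osc p=4\pi/3$.

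We claim that $\osc\Phi_f\ge\pi$ everywhere. By $\Gamma$-invariance it is enough to consider $|\theta|\le\pi/3$. Let $\theta'=\theta\pm2\pi/3$, with the sign chosen so that $|\theta'|=|\theta|+2\pi/3$.
\begin{itemize}
\item If $|\theta|\le\pi/12$, then $2\cos3\theta\ge\sqrt2$ and $\operatorname{Re}f>0$ at both points. Thus $\varphi(\theta)<\pi/2$ and $\varphi(\theta')>3\pi/2$.
\item If $\pi/12\le|\theta|\le\pi/4$, then $\varphi(\theta)\le\pi$ and $\varphi(\theta')\ge2\pi$.
\item If $\pi/4\le|\theta|\le\pi/3$, then $2\cos3\theta\le-\sqrt2$ and $\operatorname{Re}f<0$ at both points. Thus $\varphi(\theta)<3\pi/2$ and $\varphi(\theta')>5\pi/2$.
\end{itemize}
This proves the claim.

If $\Phi_f(\theta)=tp$ with $0\le t\le1$, then the claim gives $t\ge3/4$, while (\ref{eq:osc}) gives $t\le1/4$. So the loop $\Phi_f$ avoids the segment $[0,p]$ in the plane $W$, and $D(f)$ equals its winding number about $0$. The shift $\theta\mapsto\theta+2\pi/3$ permutes the coordinates of $\Phi_f$ cyclically, that is, rotates it through $\pm2\pi/3$. Therefore $D(f)\equiv\pm1\pmod 3$, and Proposition~\ref{prop:D} applies.

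For $n>1$, apply Propositions~\ref{prop:X} and \ref{prop:product} to $(A-3)\times\{-1,0,1\}^{n-1}$.
\end{proof}

\section{A polytope that misses a residue class}\label{sec:polytope}

To treat supports without gaps, we need a convex polytope that misses one class modulo a sublattice of index $n+2$, and yet has enough points in all the other classes. We construct one for $n=14$.

Let $I=\Z/4\Z$. We index the coordinates of $\R^{14}=\R^J$ by the set $J$ of nonempty proper subsets $S\subset I$. Twelve of these subsets are divided into four disjoint blocks
$$J_k=\big\{\{k+1\},\ \{k+1,k+2\},\ \{k+1,k+2,k+3\}\big\},\qquad k\in I,$$
and the remaining two are $\{0,2\}$ and $\{1,3\}$. Note that
\begin{equation}\label{eq:block}
k\notin S\quad\text{for every }S\in J_k.
\end{equation}
For $R\subseteq I$ put $J_R=\bigcup_{k\in R}J_k$ and
$$\Lambda_R=\{a\in\Z^J: a_S\text{ is odd if and only if }S\in J_R\}.$$
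Then $\Lambda_R+\Lambda_{R'}=\Lambda_{R\triangle R'}$, where $\triangle$ is the symmetric difference. So $\Lambda=\bigcup_R\Lambda_R$ is a lattice containing $2\Z^J$ with index $16$.

In $\T=\R^J/\Lambda^\perp$ consider the subgroup $\Gamma=\pi\Z^J/\Lambda^\perp$. It is dual to $\Lambda/2\Z^J$, so $\Gamma\cong(\Z/2\Z)^4$ has order $16=n+2$. Its characters are
$$\chi_R(\gamma)=e^{i\langle a,\gamma\rangle}\in\{\pm1\},\qquad a\in\Lambda_R,$$
and $\chi_R\chi_{R'}=\chi_{R\triangle R'}$. We write $\eps=\chi_I$.

For an integer $d\ge1$ put
\begin{equation}\label{eq:Ad}
P_d=\Big\{a\in\R^J:\ \sum_{S\in J_I}|a_S|\le11,\quad|a_S|\le4d\ \text{ for }S\notin J_I\Big\},\qquad A_d=P_d\cap\Lambda.
\end{equation}
Since $P_d$ is convex, $A_d$ is the set of all points of $\Lambda$ in its own convex hull. It contains twice the coordinate vectors and their negatives, so $0$ is interior to this hull. A point of $\Lambda_I$ has odd coordinates at all twelve places of $J_I$, and hence
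$$A_d\cap\Lambda_I=\emptyset.$$
The degree $D$ is thus defined on $X(A_d)$, with $\chi=\eps$ and $p=\frac\pi2\eps$.

We shall build a polynomial with nonzero degree from the following functions of $(\gamma,y)\in\Gamma\times\R^J$:
$$L=\sum_{S\in J}\chi_S(\gamma)y_S,\qquad\hat u=|y|^2-1+L,\qquad\hat v=\eps(\gamma)\big(|y|^2-\hat uL\big).$$
Since $\hat u=-1$ at $y=0$, we have
\begin{equation}\label{eq:model}
\hat u(\gamma,y)=0\quad\Longrightarrow\quad\eps(\gamma)\hat v(\gamma,y)=|y|^2>0.
\end{equation}
So $\hat v$ has the sign of the missing character $\eps$ on the zeros of $\hat u$. Nevertheless $\eps$ does not occur in $\hat v$, because $|y|^2$ cancels against the diagonal terms of $L^2$:
\begin{equation}\label{eq:v}
\hat v=(1-|y|^2)\sum_S\chi_{I\setminus S}\,y_S-\sum_{S\ne S'}\chi_{I\setminus(S\triangle S')}\,y_Sy_{S'}.
\end{equation}

\begin{proposition}\label{prop:uv}
For $\delta>0$ there are real-valued $u_\delta,v_\delta\in\C^{A_1}$ such that
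$$u_\delta(\gamma+\delta y)\to\hat u(\gamma,y),\qquad v_\delta(\gamma+\delta y)\to\hat v(\gamma,y)\qquad(\delta\to0),$$
uniformly for $\gamma\in\Gamma$ and bounded $y$. Moreover,
\begin{equation}\label{eq:u}
u_\delta=\rho^2-1+\delta^{-1}\sum_{S\in J}h_S,\qquad\rho=\delta^{-1}\Big(\sum_{S\in J}\sin^2\theta_S\Big)^{1/2},
\end{equation}
where $h_S$ has its exponents in $\Lambda_S$ and equals $\sin\theta_S$ times a product of cosines of coordinates.
\end{proposition}

\begin{proof}
For $R\subseteq I$ and a multi-index $\kappa=(\kappa_S)_{S\in J}$ put
$$e_{R,\kappa}(\theta)=\prod_{S\in J}\sin^{\kappa_S}\theta_S\,\cos^{r_S}\theta_S,$$
where $r_S\in\{0,1\}$ is chosen so that $\kappa_S+r_S$ is odd exactly when $S\in J_R$. All exponents $a$ of this trigonometric polynomial lie in $\Lambda_R$ and satisfy $|a_S|\le\kappa_S+r_S$. In particular, uniformly for bounded $y$,
$$\delta^{-|\kappa|}e_{R,\kappa}(\gamma+\delta y)=\chi_R(\gamma)\,\delta^{-|\kappa|}e_{R,\kappa}(\delta y)\to\chi_R(\gamma)y^\kappa.$$
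Define $u_\delta$ and $v_\delta$ by replacing each term $\chi_Ry^\kappa$ in $\hat u$ and in (\ref{eq:v}) with $\delta^{-|\kappa|}e_{R,\kappa}$. This gives the convergence and formula (\ref{eq:u}).

It remains to check that the exponents lie in $P_1$. The terms that occur are:
\begin{enumerate}
\item[(a)] $y^\kappa=1$ or $y_S^2$, with $R=\emptyset$;
\item[(b)] $y^\kappa=y_S$, with $R=S$ or $R=I\setminus S$;
\item[(c)] $y^\kappa=y_Sy_{S'}^2$, possibly with $S'=S$, and $R=I\setminus S$;
\item[(d)] $y^\kappa=y_Sy_{S'}$, with $S\ne S'$ and $R=I\setminus(S\triangle S')$.
\end{enumerate}
In every case $|R|\le3$, and $\kappa_S+r_S\le4$ for all $S$. So we only need to show that $w=\sum_{S\in J_I}(\kappa_S+r_S)$ is at most $11$.

For $\kappa=0$ we have $w=3|R|$. Raising some $\kappa_S$ by $2$ increases $w$ by at most $2$. Raising $\kappa_S$ from $0$ to $1$ increases $w$ by $2$ if $S\in J_k$ for some $k\notin R$, and leaves it unchanged otherwise. Thus $w\le3|R|+2\le11$ in cases (a) and (b). In cases (c) and (d) we get $w\le3|R|+4$, which is enough if $|R|\le2$.

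Let finally $R=I\setminus\{k\}$. In case (c) we have $S=\{k\}$. In case (d) we have $S\triangle S'=\{k\}$, and may assume that $k\in S$. In both cases $S\notin J_k$ by (\ref{eq:block}). So the factor $y_S$ does not increase $w$, and $w\le9+2=11$.
\end{proof}

\section{Polynomials with a given Newton polytope}

We denote by $\overline Q$ the polynomial whose coefficients are conjugate to those of $Q$. Its zeros are conjugate to the zeros of $Q$, so the two polynomials have the same amoeba, with the same orders of the complement components.

\begin{theorem}\label{thm:main}
For all $n\ge14$ and $d\ge1$ there are a lattice polytope $\Delta\subset\R^n$ and an interior lattice point $\nu$ such that, for $A=\Delta\cap\Z^n$, the set $U_\nu^A$ has at least $2d+1$ components. Moreover, there is a polynomial $Q$ with Newton polytope $\Delta$ such that $Q$ and $\overline Q$ lie in different components of $U_\nu^A$.

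For $n=14$ one can take $\nu=0$ and the set $A_d$ of (\ref{eq:Ad}), written in a basis of $\Lambda$.
\end{theorem}

\begin{proof}
We show that, for small $\delta$, the function $f=u_\delta+iv_\delta$ belongs to $X(A_1)$ and has $D(f)=\pm8$.

\emph{Step 1. The argument of $f$.} Let $8\delta<\pi/2$, and let $B_\beta\subset\T$ be the closed ball of radius $8\delta$ about $\beta\in\Gamma$. These sixteen balls are embedded and disjoint. A point outside their interiors has the form $\gamma+t$, with $\gamma\in\Gamma$, all $|t_S|\le\pi/2$ and $|t|\ge8\delta$. Since $|\sin t_S|\ge2|t_S|/\pi$, at such a point $\rho\ge16/\pi>5$. By (\ref{eq:u}) and the Cauchy--Schwarz inequality,
$$u_\delta\ge\rho^2-\sqrt{14}\,\rho-1>0$$
there. So outside the interiors of the balls $f$ has a branch $\varphi$ of the argument with
\begin{equation}\label{eq:out}
|\varphi|<\pi/2.
\end{equation}

If $\delta$ is small enough, no ball $B_\beta$ contains a point where $u_\delta=0$ and $\eps(\beta)v_\delta\le0$. Otherwise Proposition~\ref{prop:uv} and compactness would give $\beta\in\Gamma$ and $|y|\le8$ with $\hat u(\beta,y)=0$ and $\eps(\beta)\hat v(\beta,y)\le0$, contrary to (\ref{eq:model}). Fix such a $\delta$. On $B_\beta$ the function $f$ omits the closed ray $-i\eps(\beta)[0,\infty)$, and so has a branch of the argument with
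\begin{equation}\label{eq:in}
|\varphi-\eps(\beta)\pi/2|<\pi\quad\text{on }B_\beta.
\end{equation}
On $\partial B_\beta$ the branch (\ref{eq:out}) also satisfies (\ref{eq:in}), so the two branches agree there. Thus $\varphi$ is continuous on $\T$, and $f\in X(A_1)$.

\emph{Step 2. Localization of the degree.} Put $\Psi=\Phi_f-p$, that is,
$$\Psi_\gamma(\theta)=\varphi(\theta+\gamma)-\eps(\gamma)\pi/2.$$
Since $\sum_\gamma\eps(\gamma)=0$, the inequality $\sum_\gamma\eps(\gamma)w_\gamma<0$ defines an open half-space $H\subset W$. It does not meet the ray spanned by $\eps$.

Suppose that $\theta$ is not interior to any of the eight balls $B_\beta$ with $\eps(\beta)=1$. Then $\eps(\gamma)\varphi(\theta+\gamma)<\pi/2$ for every $\gamma$. Indeed, if $\theta$ is interior to none of the sixteen balls, this follows from (\ref{eq:out}). If $\theta\in B_\beta$ with $\eps(\beta)=-1$, it follows from (\ref{eq:in}) for the ball $B_{\beta+\gamma}$. Hence $\Psi(\theta)\in H$. Computing the degree over the point $\eps/|\eps|$ of the sphere, we obtain
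$$D(f)=\sum_{\eps(\beta)=1}D_\beta,$$
where $D_\beta$ is the degree of the map of pairs $\Psi\colon(B_\beta,\partial B_\beta)\to(W\setminus\{0\},H)$.

For any $\beta\in\Gamma$ define $(\sigma_\beta w)_\gamma=w_{\gamma+\beta}$. This permutation of coordinates is the identity or a product of eight transpositions, and it fixes the constant vectors. So $\sigma_\beta$ preserves the orientation of $W$. If $\eps(\beta)=1$, it also fixes $\eps$, and $\Psi(\theta+\beta)=\sigma_\beta\Psi(\theta)$. Therefore $D_\beta=D_0$, and $D(f)=8D_0$.

\emph{Step 3. The local degree.} For $\theta\in B_0$ put
$$\Psi'_\gamma(\theta)=-\eps(\gamma)\,u_\delta(\theta+\gamma)=|f(\theta+\gamma)|\sin\Psi_\gamma(\theta).$$
By (\ref{eq:in}) we have $|\Psi_\gamma|<\pi$ on $B_0$. So $\Psi_\gamma$ and $\Psi'_\gamma$ are positive, negative or zero together. By (\ref{eq:u}),
\begin{equation}\label{eq:psi}
\Psi'(\theta)=(1-\rho^2)\,\eps-\delta^{-1}\sum_{S\in J}h_S(\theta)\,\chi_{I\setminus S}.
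\end{equation}
The fifteen characters in this formula are the nontrivial ones. They form a basis of $W$, and each has zero sum over $\Gamma$. The cosines of the coordinates are positive on $B_0$, so the functions $h_S$ vanish simultaneously only at $\theta=0$, where $\Psi'=\eps$.

Thus $\Psi'(\theta)$ is always a nonzero vector with zero sum, and has coordinates of both signs. The same is then true of $(1-t)\Psi(\theta)+t\Psi'(\theta)$ for $0\le t\le1$, so this vector is nonzero in $W$. On $\partial B_0$ it lies in $H$, by Step 2 and because $\rho>1$ there. Hence $D_0$ is the degree of $\Psi'$.

By (\ref{eq:psi}), the map $\Psi'$ meets the ray spanned by $\eps$ only at $\theta=0$. The intersection is transversal, since the Jacobian matrix of $(h_S)_{S\in J}$ at $0$ is the identity. So $D_0=\pm1$ and $D(f)=\pm8$.

\emph{Step 4. Other values of the degree.} The coordinate indexed by $\{0,2\}$ splits off a direct summand $2\Z$ of $\Lambda$. Accordingly $\T=(\R/\pi\Z)\times\T'$, with $\Gamma\subset\T'$. Let $m_q\colon\T\to\T$ multiply the first factor by an integer $q$. It has degree $q$ and fixes $\Gamma$ pointwise. For $|q|\le d$ we have $f\circ m_q\in X(A_d)$ and $\Phi_{f\circ m_q}=\Phi_f\circ m_q$, whence
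$$D(f\circ m_q)=qD(f).$$
By Proposition~\ref{prop:D}, the set $U_0^{A_d}$ has at least $2d+1$ components.

\emph{Step 5. Conjugation.} Conjugating the coefficients turns $f$ into $f^*(\theta)=\overline{f(-\theta)}$, with argument $-\varphi(-\theta)$. Choose $\beta\in\Gamma$ with $\eps(\beta)=-1$. Since $\gamma=-\gamma$ in $\Gamma$,
$$\Phi_{f^*}(\theta)-p=-\sigma_\beta\Psi(\beta-\theta).$$
The map $\theta\mapsto\beta-\theta$ preserves the orientation of the $14$-dimensional torus, and $-\sigma_\beta$ reverses the orientation of the $15$-dimensional space $W$. So $D(f^*)=-D(f)\ne D(f)$.

For $n>14$ take $A=A_d\times\{-1,0,1\}^{n-14}$. Restriction to the first fourteen variables retracts $X(A)$ onto $X(A_d)$. The polynomials found above therefore remain in distinct components of $X(A)$, and so of $U_0^A$. Finally, the components are open, so a small perturbation of $f$ gives a polynomial $Q$ with all coefficients nonzero that is still separated from $\overline Q$.
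\end{proof}

\section{Polynomials of given degree and multidegree}

We now pass to the simplex and the box, the Newton polytopes of general hypersurfaces in $\mathbb{CP}^n$ and in $(\mathbb{CP}^1)^n$. Write $b(Y)=\dim H^*(Y;\mathbb Q)$ for the total Betti number. We use the following classical inequality of Smith theory.

\begin{theorem*}[{\cite[Ch.~III, \S10]{B}}]
If a circle acts smoothly on a manifold $Y$ with finitely many isotropy groups, and $b(Y)<\infty$, then its fixed set $F$ satisfies $b(F)\le b(Y)$.
\end{theorem*}

\begin{theorem}\label{thm:dense}
\textup{(i)} There is a dimension $K$ with the following property. For every $N$ there are a degree $m$ and an order $\nu$ such that, in the space $\C^A$ of all polynomials of degree at most $m$ in $K$ variables, $b(U_\nu^A)\ge N$.

\textup{(ii)} For every $N$ there are a multidegree $(m_1,\dots,m_n)$ and an order $\nu$ such that, in the space $\C^A$ of all polynomials of degree at most $m_j$ in $z_j$, the set $U_\nu^A$ has at least $N$ components.
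\end{theorem}

\begin{proof}
Choose linear forms $l_1,\dots,l_K$, integral on $\Lambda$, and positive integers $\nu_1,\dots,\nu_K$ such that
$$P_d=\{a:l_j(a)\ge-\nu_j,\ j=1,\dots,K\}.$$
Adding redundant inequalities, we may assume that the forms include a basis of $\operatorname{Hom}(\Lambda,\Z)$. The number $K$ can be taken independent of $d$. The map $l=(l_1,\dots,l_K)$ embeds $\R^{14}$ as a rational subspace $V\subset\R^K$, and $V\cap\Z^K=l(\Lambda)$.

Take an integer $m$ larger than the sum of the coordinates of every point of $\nu+l(P_d)$. Let $A$ be the set of lattice points either of the simplex $\{x_j\ge0,\ \sum x_j\le m\}$ or of the cube $[0,m]^K$, and put $A'=A-\nu$. In both cases
$$A'\cap V=l(A_d).$$
Choose $\xi\in\Z^K$ orthogonal to $V$ and to no point of the finite set $A'\setminus V$. The circle acts on $X(A')$ by $f(\theta)\mapsto f(\theta+t\xi)$. This action is the restriction of a linear one, so it has finitely many isotropy groups. Its fixed points are the elements of $X(A')$ with exponents in $l(A_d)$. Since $l(\Lambda)$ is a direct summand of $\Z^K$, they form a copy of $X(A_d)$. By Proposition~\ref{prop:X} and Theorem~\ref{thm:main},
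\begin{equation}\label{eq:betti}
b(U_\nu^A)=b(X(A'))\ge b(X(A_d))\ge2d+1.
\end{equation}
For the simplex this proves (i).

For (ii) take the cube and $d=1$. By Propositions~\ref{prop:X} and \ref{prop:product} it suffices to find one box with disconnected $X$, since the products of copies of it then have arbitrarily many components.

For $f\in X(A')$ let $M(f)$ be the exponential of the mean value of $\log f$ over the torus. It does not depend on the branch, is continuous in $f$, and satisfies $M(cf)=cM(f)$. Hence
$$X(A')\cong(\C\setminus\{0\})\times Y,\qquad Y=\{f\in X(A'):M(f)=1\},$$
and $b(Y)>1$ by (\ref{eq:betti}). If $Y$ is not path-connected, we are done. Otherwise there is a least $k\ge1$ with $\pi_k(Y)\ne0$. Compose a map $\T^k\to S^k$ of degree one with a representative of a nontrivial element of $\pi_k(Y)$. The resulting map $F\colon\T^k\to Y$ is not homotopic to a constant. This is clear for $k=1$, and for $k\ge2$ the map is nonzero on $H_k$ by the Hurewicz theorem. Since $Y$ is a retract of $X(A')$, the map $F$ is not null-homotopic in $X(A')$ either.

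Regard $F$ as a function on $\T^K\times\T^k$. It has a continuous logarithm, namely the one with mean zero over each copy of $\T^K$. Approximating its coefficients uniformly by trigonometric polynomials on $\T^k$, we obtain an integer $s\ge1$ and
$$G\in\C^{A'\times B},\qquad B=\{-s,\dots,s\}^k,\qquad\text{with }|G/F-1|<1.$$
Then $G\in X(A'\times B)$. Every element of $X(A'\times B)$ defines a map $\T^k\to X(A')$, whose homotopy class depends only on the component of that element. The map defined by $G$ is homotopic to $F$ by linear interpolation, while the polynomial $1$ defines a constant map. So $X(A'\times B)$ is disconnected, and $A'\times B$ is the set of lattice points of a box.
\end{proof}

We close with two remarks. First, Theorem~\ref{thm:main} shows that connectedness is not restored by prescribing the orders of all complement components. The polynomials $Q$ and $\overline Q$ have the same amoeba, and still the component $E_\nu$ disappears somewhere on every path joining them in $\C^A$. In particular, their components of $U_\nu^A$ contain no real polynomial.

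Second, the dimension $14$ comes from the equality $n+2=2^4$ in our construction, and we do not claim that it is minimal. We do not know whether $U_\nu^A$ is always connected when $A$ is the set of all lattice points of a polytope of dimension $2\le n\le13$. For the polynomials of given total degree, Theorem~\ref{thm:dense} yields large homology but leaves connectedness undecided.

\begin{thebibliography}{99}

\bibitem{B} Bredon, G.E.: Introduction to Compact Transformation Groups. Academic Press, New York (1972)

\bibitem{FPT} Forsberg, M., Passare, M., Tsikh, A.: Laurent determinants and arrangements of hyperplane amoebas. Adv. Math. \textbf{151}, 45--70 (2000)

\bibitem{FJ} Forsg{\aa}rd, J., Johansson, P.: On the order map for hypersurface coamoebas. Ark. Mat. \textbf{53}, 79--104 (2015)

\bibitem{GKZ} Gelfand, I.M., Kapranov, M.M., Zelevinsky, A.V.: Discriminants, Resultants, and Multidimensional Determinants. Birkh\"auser, Boston (1994)

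\bibitem{H} Hattori, A.: Topology of $\C^n$ minus a finite number of affine hyperplanes in general position. J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22}, 205--219 (1975)

\bibitem{KOS} Kenyon, R., Okounkov, A., Sheffield, S.: Dimers and amoebae. Ann. of Math. \textbf{163}, 1019--1056 (2006)

\bibitem{M1} Mikhalkin, G.: Real algebraic curves, the moment map and amoebas. Ann. of Math. \textbf{151}, 309--326 (2000)

\bibitem{M2} Mikhalkin, G.: Amoebas of algebraic varieties and tropical geometry. arXiv:math/0403015

\bibitem{PPT} Passare, M., Pochekutov, D., Tsikh, A.: Amoebas of complex hypersurfaces in statistical thermodynamics. arXiv:1112.4332

\bibitem{R1} Rullg{\aa}rd, H.: Stratification des espaces de polyn\^omes de Laurent et la structure de leurs amibes. C. R. Acad. Sci. Paris S\'er. I Math. \textbf{331}, 355--358 (2000)

\bibitem{R2} Rullg{\aa}rd, H.: Topics in geometry, analysis and inverse problems. Doctoral thesis, Stockholm University (2003)

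\bibitem{TW1} Theobald, T., de Wolff, T.: Amoebas of genus at most one. Adv. Math. \textbf{239}, 190--213 (2013); arXiv:1108.2456

\bibitem{TW2} Theobald, T., de Wolff, T.: Norms of roots of trinomials. Math. Ann. \textbf{366}, 219--247 (2016); arXiv:1411.6552

\end{thebibliography}
\end{document}
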